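# A Sharp Computational Phase Transition for Exact Sparse Ridge Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the cost of solving ridge-regularized best subset selection to proven optimality. Mixed-integer solvers have been observed to turn abruptly from slow to fast as the sample size grows, and to do so before the lasso recovers the true support. We locate this transition for a Gaussian design with $k=p^{\alpha+o(1)}$ signals and a fixed signal-to-noise ratio $\nu$. Above an explicit sample size, a suitably tuned Boolean relaxation proves by itself that the true support is optimal. Below it, every branch-and-bound proof has at least $\exp(p^c)$ leaves, whatever the ridge parameter and the branching disjunctions. For coefficients $\pm1$ and $\nu\ge\alpha^{-1/2}$, the critical sample size is $2\{1+(\alpha/\nu)^{1/3}\}^3k\log p$. The lower bound also holds for the semidefinite, rank-one and block convexifications, because these collapse to the Boolean relaxation when $p$ is much larger than $n$. In this regime the lasso always recovers the support with strictly fewer samples.

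## 1. Introduction

The lasso [15] is the standard convex method for variable selection, and the sample size at which it recovers a sparse signal is well understood [16]. Best subset selection can succeed with fewer samples, but it is a combinatorial problem. It has become practical through mixed-integer optimization (Bertsimas *et al.* [2]), particularly when a ridge penalty is added. The fast exact methods include the cutting-plane algorithm of Bertsimas and Van Parys [3] and the branch-and-bound algorithm of Hazimeh *et al.* [11]. Both rest on the Boolean, or perspective, relaxation (Pilanci *et al.* [12]), and many stronger relaxations have been proposed [1, 7, 8, 10].

Bertsimas and Van Parys [3] found empirically that the exact problem has a computational phase transition. Beyond a certain sample size their solver finds the true support and proves it optimal almost at once. In their experiments this happened at a smaller sample size than the lasso required. To our knowledge, neither the existence of a sharp transition nor its location has been established. It has also been unclear whether stronger relaxations move it.

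This paper answers these questions for Gaussian designs with polynomial sparsity and a fixed signal-to-noise ratio. Section 2 introduces the problem and its relaxations. Section 3 places the relaxations in one hierarchy and proves that the hierarchy collapses in high dimensions. Section 4 establishes the phase transition and compares it with the lasso. Section 5 discusses the scope of the results. The proofs are in the Appendix.

## 2. Motivation – From Finding a Support to Proving It Optimal

Let $X=[x_1,\dots,x_p]\in\mathbb R^{n\times p}$, $y\in\mathbb R^n$ and $\rho>0$. We consider

$$\min_{|T|=k}F(T),\qquad F(T)=\min_{\operatorname{supp}(b)\subset T}\ \|y-Xb\|^2+\rho\|b\|^2, \tag{2.1}$$

where $\|\cdot\|$ is the Euclidean norm. The indicators $1_T$ are the vertices of

$$\mathcal Z=\Big\{z\in[0,1]^p:\sum_j z_j=k\Big\}.$$

An exact solver extends $F$ to a convex function on $\mathcal Z$ and uses it to bound many supports at once. The following extensions are in use.

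**Example 1. Boolean relaxation** [12]. With the conventions $0/0=0$ and $b^2/0=\infty$ for $b\neq0$,

$$R_0(z)=\min_b\ \|y-Xb\|^2+\rho\sum_j\frac{b_j^2}{z_j}=y^\top\big(I+\rho^{-1}X\operatorname{diag}(z)X^\top\big)^{-1}y. \tag{2.2}$$

**Example 2. Semidefinite and rank-one relaxations.** Replace $bb^\top$ in the objective by a matrix $W\succeq bb^\top$. Dong *et al.* [7] add the constraints $z_jW_{jj}\ge b_j^2$. Atamtürk and Gómez [1] add $\min\{1,\sum_{j\in T}z_j\}\,W_{TT}\succeq b_Tb_T^\top$ for all small sets $T$.

**Example 3. Block decompositions** [8, 10]. Write $X^\top X+\rho I=A_0+\sum_TA_T$, where all terms are positive semidefinite and $A_T$ is supported on a small set $T$. Then replace each $b_T^\top A_Tb_T$ by its convex envelope in $(z_T,b_T)$.

Fix a support $S$ of size $k$. Let $\hat b$ be the ridge fit attaining $F(S)$, and put

$$r=y-X\hat b,\qquad g=X^\top r .$$

The normal equations give $g_j=\rho\hat b_j$ for $j\in S$. The following criterion is due to [12].

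**Proposition 2.1.** *If $\min_{j\in S}|g_j|>\max_{l\notin S}|g_l|$, then $1_S$ is the unique minimizer of $R_0$ on $\mathcal Z$.*

When the criterion fails, one may still hope that a stronger relaxation or a moderate amount of branching completes the proof. We show that neither helps. A stronger relaxation gains little because the variance it charges for can be moved into the null space of $X$. Branching gains little because a region containing many supports also contains their average, and that average has a low relaxed value.

## 3. Local Relaxations

### 3.1 A Common Hierarchy

For $T\subset\{1,\dots,p\}$, let $Q_T$ be the closed convex hull of

$$\Big\{(\zeta,u,U):\ \zeta\in\{0,1\}^T,\ \sum_j\zeta_j\le k,\ u_j=0\text{ if }\zeta_j=0,\ U\succeq uu^\top\Big\}.$$

For $1\le s\le p$, the *$s$-local relaxation* is

$$R_s(z)=\inf\Big\{\|y\|^2-2y^\top Xb+\langle X^\top X+\rho I,W\rangle:\ W\succeq bb^\top,\ (z_T,b_T,W_{TT})\in Q_T\ \text{for all }|T|\le s\Big\}. \tag{3.1}$$

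We have $R_0\le R_1\le R_2\le\cdots$, and $R_s(1_T)=F(T)$ for every $s$.

The relaxation $R_s$ is at least as strong as Examples 2 and 3 with blocks of size at most $s$. Indeed, the constraints of Example 2 are closed and convex, and they hold on the generators of $Q_T$. The same is true of the inequality stating that $\langle A_T,U\rangle$ is at least the convex envelope in Example 3. Finally, $\langle A_0,W\rangle\ge b^\top A_0b$.

### 3.2 Collapse of the Hierarchy

Suppose $X\ne0$, and let $\Pi$ be the orthogonal projection onto the null space of $X$. Define

$$\mu_0=\max_j(1-\Pi_{jj}),\qquad \mu_1=\max_{j\ne l}|\Pi_{jl}|,\qquad \chi=\mu_0+\mu_1\sqrt{sp}.$$

The next result is deterministic and holds for every $y$, $k$ and $\rho$.

**Theorem 3.1.** *Suppose $\chi\le1/4$, and let $\rho'=(1+11\chi)\rho$. For every $z\in\mathcal Z$ and every $b$ that vanishes wherever $z$ does,*

$$R_s(z)\le\|y-Xb\|^2+\rho\|b\|^2+\rho'\sum_{j:z_j>0}b_j^2\Big(\frac1{z_j}-1\Big). \tag{3.2}$$

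*In particular, $R_s$ lies between the Boolean relaxations with parameters $\rho$ and $\rho'$.*

**Corollary 3.1.** *Suppose $X$ has independent $N(0,1)$ entries and $\log p\le n\le p/4$. There is an absolute constant $C$ such that $\chi\le C\sqrt{sn\log p/p}$ with probability tending to one as $p\to\infty$.*

Thus convexifying every block of size $o\{p/(n\log p)\}$ improves the Boolean bound by no more than multiplying $\rho$ by $1+o(1)$ would. These blocks may be much larger than $k$.

### 3.3 Related Work

Pilanci *et al.* [12] characterized exactness of (2.2). For Gaussian designs they studied sufficient sample sizes of order $k\log p$, with unspecified constants. Dong [6] characterized exactness of the semidefinite relaxation and compared the two relaxations in simulations. These results concern the relaxation before any branching, whereas the transition in [3] concerns the running time of a complete solver. Gamarnik and Zadik [9] gave a different kind of evidence for computational difficulty, based on the geometry of near-optimal supports. It applies to finding the support rather than to proving it optimal.

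Our proofs use several known ideas. Fitting on the true support and then checking inequalities on and off it is the method of Wainwright [16] for the lasso and of She [13] for the combined $\ell_0$ and $\ell_2$ penalty. The rounding in Theorem 3.1 is the dependent rounding of Srinivasan [14]. Bounding the number of integer points that one leaf can contain is a standard route to lower bounds for general branch-and-bound trees; see Dey *et al.* [5]. The contributions here are the collapse theorem, the sharp threshold, and a lower bound on tree size that holds immediately below that threshold.

## 4. Certification via Branch-and-Bound

### 4.1 Assumptions

Let $y=X\beta+w$, where $X$ has independent $N(0,1)$ entries and $w\sim N(0,\sigma^2I)$ is independent of $X$. The vector $\beta$ is deterministic, with support $S$ of size $k$. As $p\to\infty$ we assume the following.

1. $\log k/\log p\to\alpha\in(0,1)$. We write $\gamma=\sqrt\alpha$.
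2. $1\le|\beta_j|\le B$ on $S$ for a constant $B$. For every $\eta>0$, at least $k^{1-o(1)}$ of these coefficients satisfy $|\beta_j|\le1+\eta$.
3. $\|\beta\|^2/\sigma^2\to\nu\in(0,\infty)$ and $n/(2\|\beta\|^2\log p)\to\kappa\in(0,\infty)$.

The second assumption normalizes the smallest signal to one. It holds for coefficients $\pm1$, in which case $\|\beta\|^2=k$.

An *$s$-local certificate* for $S$ is a family of convex sets $K_1,\dots,K_L\subset\mathcal Z$ that covers all vertices of $\mathcal Z$ and satisfies

$$\inf_{z\in K_i}R_s(z)\ge F(S),\qquad i=1,\dots,L. \tag{4.1}$$

Let $L_s(\rho)$ be the smallest possible $L$. It is infinite if $S$ does not solve (2.1).

The leaves of a branch-and-bound tree that proves $S$ optimal form such a certificate, provided the bound at each node is at most the infimum of $R_s$ over that node. The tree may branch on single variables or on arbitrary convex disjunctions in $z$. It may add any cuts in $z$ that are valid for the binary points of a node. It may also know $S$ in advance.

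### 4.2 The Phase Transition

Put $\theta=\rho/(n+\rho)$ and

$$\Phi(\theta)=\Big(1+\frac1{\nu\theta^2}\Big)(1+\gamma\theta)^2 .$$

**Theorem 4.1.** *Fix $\varepsilon>0$ and $\delta\in(0,1-\alpha)$. There is $c>0$ such that, with probability tending to one, the following hold simultaneously for all $\rho>0$ and all $0\le s\le p^{1-\alpha-\delta}$.*

*(i) If $\kappa\ge\Phi(\theta)+\varepsilon$, then $1_S$ is the unique minimizer of $R_0$ on $\mathcal Z$, and $L_s(\rho)=1$.*

*(ii) If $\kappa\le\Phi(\theta)-\varepsilon$, then $L_s(\rho)\ge\exp(p^c)$.*

So there is no interval of values of $\kappa$ on which branching is needed but a polynomial tree suffices. Since the theorem is uniform in $\rho$, the ridge parameter may be chosen from the data. Optimizing over it gives the critical sample size. Define

$$\Phi^*=\begin{cases}\{1+(\alpha/\nu)^{1/3}\}^3,&\gamma\nu\ge1,\\[2pt](1+1/\nu)(1+\gamma)^2,&\gamma\nu<1.\end{cases}$$

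**Corollary 4.1.** *If $\kappa>\Phi^*$, there is a deterministic $\rho$, proportional to $n$, for which $L_0(\rho)=1$ with probability tending to one. If $\kappa<\Phi^*$ and $s\le p^{1-\alpha-\delta}$, there is $c>0$ such that $\inf_\rho L_s(\rho)\ge\exp(p^c)$ with probability tending to one.*

The minimum of $\Phi$ on $(0,1]$ is attained at $\theta=\min\{1,(\gamma\nu)^{-1/3}\}$. A ridge parameter of order $o(n)$ falls in case (ii) for every $\kappa$.

### 4.3 Comparison with Support Recovery

Let $\Phi_{\rm L}=1+(1+\gamma)^2/\nu$. The argument of [16] gives the following sufficient condition in our scaling.

**Proposition 4.1.** *If $\kappa>\Phi_{\rm L}$, then with probability tending to one the lasso*

$$\min_b\ \frac1{2n}\|y-Xb\|^2+\frac1{1+\gamma}\|b\|_1$$

*has a unique solution, and its signs are those of $\beta$.*

For every $\theta\in(0,1]$,

$$\Phi(\theta)=(1+\gamma\theta)^2+\frac{(1/\theta+\gamma)^2}{\nu}>\Phi_{\rm L}.$$

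Hence $\Phi^*>\Phi_{\rm L}$ for all $\alpha$ and $\nu$. For $\kappa$ between the two constants, the lasso returns the true support, but no choice of $\rho$ admits a polynomial-size certificate for it. The table gives both constants for $\alpha=1/2$.

| $\nu$ | 1 | 4 | 32 | 500 |
|---|---|---|---|---|
| Lasso, $\Phi_{\rm L}$ | 3.91 | 1.73 | 1.09 | 1.01 |
| Branch-and-bound, $\Phi^*$ | 5.83 | 3.38 | 1.95 | 1.33 |

The lower bound is not merely a consequence of $S$ being suboptimal. Although $\Phi^*>1$ always, the true support can solve (2.1) for arbitrarily small $\kappa$.

**Proposition 4.2.** *If $\nu>32e^{1+2/\kappa}/\kappa$, then with probability tending to one $S$ is the unique solution of (2.1) for all sufficiently small $\rho$.*

## 5. Discussion

We have shown that the transition observed in [3] is sharp in the regime of Section 4.1, and that it coincides with exactness of the Boolean relaxation. Asymptotically it occurs after the lasso has recovered the support. This does not conflict with experiments at small $k$, or with the statistical advantage of best subset selection in Proposition 4.2. The obstacle is the length of the optimality proof.

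The lower bound also applies when $\|b\|_0$ is penalized rather than constrained, since its proof uses only points with $\sum_jz_j=k$. It is unchanged by adding linear constraints $|b_j|\le Mz_j$ for a sufficiently large constant $M$, because the points constructed in Appendix A.3 satisfy them.

Several cases are not covered. Certificates of the form (4.1) exclude mixed-integer cuts that involve the objective variable and are not implied by $R_s$. They also require exact optimality rather than a fixed relative gap. Correlated designs and a signal-to-noise ratio that grows with $p$ are left for future work.

## Appendix A. Proofs

Throughout, "w.h.p." means with probability tending to one, and $C$ denotes constants that may change between lines. We use the following standard bound [4]. If $G$ is an $N\times m$ standard Gaussian matrix with $m\le N$, then with probability at least $1-2e^{-x^2/2}$ all its singular values lie within $\sqrt m+x$ of $\sqrt N$.

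### A.1 Proofs of Proposition 2.1, Theorem 3.1, and Corollary 3.1

The function $R_0$ is convex and differentiable, with $\partial_jR_0(1_S)=-g_j^2/\rho$. For $z\in\mathcal Z$ with $z\ne1_S$, put $t=\sum_{l\notin S}z_l=\sum_{j\in S}(1-z_j)>0$. Then

$$R_0(z)-F(S)\ge\frac t\rho\Big(\min_{j\in S}g_j^2-\max_{l\notin S}g_l^2\Big),$$

which proves Proposition 2.1.

For Theorem 3.1, we first round $z$ as in [14]. While two coordinates $i,j$ are fractional, take a mean-zero step along $e_i-e_j$ to one of the two endpoints of the segment that stays in the cube. Each step makes at least one more coordinate integral. Each coordinate is a martingale, and the product of any two distinct coordinates is a supermartingale.

The result is a random vertex $\zeta$ of $\mathcal Z$ with $\mathbb E\zeta=z$. Its covariance matrix has nonpositive off-diagonal entries and zero row sums, so it is bounded above by twice its diagonal.

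Let $u_j=\zeta_jb_j/z_j$, with $u_j=0$ when $z_j=0$, and let $\Gamma=\operatorname{Cov}(u)$. Then

$$\mathbb Eu=b,\qquad \Gamma\preceq2\operatorname{diag}(\Gamma),\qquad V:=\operatorname{tr}\Gamma=\sum_{j:z_j>0}b_j^2(1/z_j-1).$$

We now move this covariance into the null space. Write $\Pi\operatorname{diag}(\Pi)^{-1}=I+N$. The matrix $N$ has zero diagonal and entries at most $\mu_1/(1-\chi)$ in absolute value. Define

$$W=bb^\top+(1+\chi)(I+N)\Gamma(I+N)^\top+\tau\Pi,\qquad \tau=\frac{2\chi(1+\chi)V}{p(1-\chi)^3}.$$

Then $W\succeq bb^\top$ and $X(W-bb^\top)=0$.

Let $x$ be a unit vector with at most $s$ nonzero entries. Since $s\mu_1^2\le\chi^2/p$,

$$\|\Gamma^{1/2}N^\top x\|^2\le2V\|N^\top x\|_\infty^2\le\frac{2V\chi^2}{p(1-\chi)^2}.$$

Also $x^\top\Pi x\ge1-\mu_0-s\mu_1\ge1-\chi$. Therefore

$$x^\top\Gamma x\le(1+\chi)\|\Gamma^{1/2}(I+N)^\top x\|^2+\Big(1+\frac1\chi\Big)\|\Gamma^{1/2}N^\top x\|^2\le x^\top(W-bb^\top)x.$$

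This says that $W_{TT}\succeq\mathbb E\,u_Tu_T^\top$ whenever $|T|\le s$. Hence $(z_T,b_T,W_{TT})$ is an average of generators of $Q_T$, and $(b,W)$ is feasible in (3.1).

Its objective value is $\|y-Xb\|^2+\rho\operatorname{tr}W$. The operator norm of $I+N$ is at most $1/(1-\chi)$, so for $\chi\le1/4$,

$$\operatorname{tr}W-\|b\|^2\le\Big\{\frac{1+\chi}{(1-\chi)^2}+\frac{2\chi(1+\chi)}{(1-\chi)^3}\Big\}V\le\{(1+5\chi)+6\chi\}V.$$

This proves (3.2). The last assertion of the theorem follows from $\rho\le\rho'$ by minimizing over $b$.

For Corollary 3.1, put $H=I-\Pi=X^\top(XX^\top)^{-1}X$. W.h.p. the smallest singular value of $X$ is at least $\sqrt p/4$ and $\max_j\|x_j\|^2\le Cn$. Hence $\mu_0=\max_jH_{jj}\le Cn/p$.

The vector $(H_{lj})_{l\ne j}$ has squared norm at most $H_{jj}$. Its direction is uniform, by invariance under the orthogonal maps that fix $e_j$. Concentration on the sphere and a union bound give $\mu_1^2\le C\mu_0\log p/p$ w.h.p., and the corollary follows. ∎

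### A.2 Two Lemmas on the Ridge Fit

Write

$$A=X_S,\qquad E=A^\top A/n-I,\qquad h=A^\top w/n .$$

By our assumptions, $\sigma^2\asymp k$ and $n\asymp k\log p$. Let $v\in\mathbb R^k$ be deterministic with $1\le|v_j|\le B$. For $\theta,\omega\in[0,1]$, define

$$d=(I+\omega E)^{-1}(\theta Ev+h),\qquad r^\circ=\theta Av+w.$$

**Lemma A.1.** *On an enlarged probability space there is an $n\times p$ standard Gaussian matrix $\tilde X$, independent of $(Av,w)$, such that $\xi=\tilde X^\top r^\circ/n$ satisfies*

$$\sup_{\theta,\omega}\|d-\xi_S\|_\infty=o_P(1),\qquad \sup_{\theta,\omega}\big\|X_{S^c}^\top(r^\circ-\omega Ad)/n-\xi_{S^c}\big\|_\infty=o_P(1).$$

*Proof.* Put $\epsilon=3\sqrt{k/n}\asymp(\log p)^{-1/2}$. The event that $E$ has operator norm at most $\epsilon$ holds w.h.p. All expectations in this proof are restricted to that event.

Given $A$, each coordinate of $E^mh$ is Gaussian with variance at most $2\sigma^2\epsilon^{2m}/n$. Thus

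$$\mathbb E\|E^mh\|_\infty\le C\epsilon^m,\qquad \mathbb E\|h\|\le C\epsilon\sqrt k.$$

Next write $E^mv=c_mv+v_m$ with $v_m\perp v$. Then $|c_m|\le\epsilon^m$ and $\|v_m\|\le B\epsilon^m\sqrt k$. The law of $A$ and our event are invariant under right multiplication by orthogonal matrices that fix $v$. So, given its length, $v_m$ has a uniform direction in $v^\perp$. It follows that

$$\mathbb E\|E^mv\|_\infty\le C\epsilon^m\sqrt{\log k}.$$

Expanding $(I+\omega E)^{-1}$ in a Neumann series gives

$$\sup_{\theta,\omega}\|d-\theta Ev-h\|_\infty\le\sum_{m\ge2}\|E^mv\|_\infty+\sum_{m\ge1}\|E^mh\|_\infty=O_P(\epsilon). \tag{A.1}$$

Since $X_{S^c}$ is independent of $(A,w)$, the same expansion gives

$$\mathbb E\sup_{\theta,\omega}\|X_{S^c}^\top Ad\|_\infty\le C\sqrt{n\log p}\,\Big(\sum_{m\ge1}\epsilon^m\|v\|+\sum_{m\ge0}\epsilon^m\,\mathbb E\|h\|\Big)=O(n\epsilon).$$

With $\tilde X_{S^c}=X_{S^c}$, this proves the second assertion.

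For the first, let $u=v/\|v\|$ and $f=Au$, and let $f'\sim N(0,I_n)$ be independent of everything else. Set $\tilde X_S=A+(f'-f)u^\top$. This matrix is standard Gaussian and independent of $(f,w,X_{S^c})$. Moreover,

$$\theta Ev+h=\frac{A^\top r^\circ}n-\theta v=\xi_S+v\Big\{\frac{(f-f')^\top r^\circ}{n\|v\|}-\theta\Big\}.$$

Because $r^\circ=\theta\|v\|f+w$, the expression in braces is $o_P(1)$ uniformly in $\theta$. Now apply (A.1). ∎

Take $v=\beta_S$, $\theta=\rho/(n+\rho)$ and $\omega=1-\theta$. Then $A^\top A+\rho I=(n+\rho)(I+\omega E)$, and the ridge fit satisfies

$$\hat b_S=\omega(\beta_S+d),\qquad r=r^\circ-\omega Ad,\qquad g_S=n\theta(\beta_S+d). \tag{A.2}$$

Define $a=a(\theta)=\{(\theta^2+1/\nu)/\kappa\}^{1/2}$.

**Lemma A.2.** *For every $\eta>0$ there is $c>0$ such that, w.h.p., the following hold for all $\rho>0$.*

*(a) $\max_{l\notin S}|g_l|/n\le a+\eta$ and $\|d\|_\infty\le\gamma a+\eta$.*

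*(b) At least $p^c$ indices $l\notin S$ satisfy $|g_l|/n\ge a-\eta$.*

*(c) At least $p^c$ indices $j\in S$ satisfy $|\beta_j+d_j|\le(1-\gamma a)_++\eta$.*

*Proof.* By Lemma A.1 and (A.2), we may replace $d$ by $\xi_S$ and $g_{S^c}/n$ by $\xi_{S^c}$, after decreasing $\eta$. The vector $\xi$ is affine in $\theta$, and w.h.p. its slope is bounded by a constant in the maximum norm. The function $a$ is Lipschitz and bounded away from zero on $[0,1]$. It therefore suffices to treat each $\theta$ in a fixed finite grid, for arbitrarily small $\eta$.

Given $(Av,w)$, the $\xi_j$ are independent centered Gaussians with variance $\|r^\circ\|^2/n^2=(a^2+o_P(1))/(2\log p)$. A union bound over $p$ and over $k$ coordinates gives (a).

The event $|\xi_l|\ge a-\eta$ has conditional probability $p^{-(1-\eta/a)^2+o(1)}$. Binomial concentration gives (b).

For (c), put $x=\min\{1,\gamma a\}$ and take $\eta<x$. There are $p^{\alpha-o(1)}$ indices $j\in S$ with $|\beta_j|\le1+\eta/2$. For each of them, the event $|\operatorname{sgn}(\beta_j)\xi_j+x|\le\eta/2$ implies $|\beta_j+\xi_j|\le1-x+\eta$. This event has conditional probability $p^{-(x-\eta/2)^2/a^2+o(1)}$. Since $(x-\eta/2)^2/a^2<\alpha$, binomial concentration gives (c). ∎

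### A.3 Proofs of Theorem 4.1 and Corollary 4.1

For $\theta\in(0,1]$, the quantity $\theta(1-\gamma a)-a$ has the same sign as $\kappa-\Phi(\theta)$.

*Part (i).* The set $\{\theta\in(0,1]:\Phi(\theta)\le\kappa-\varepsilon\}$ is compact. So there is $\eta>0$ such that $\theta(1-\gamma a)-a\ge3\eta$ on it. By (A.2) and Lemma A.2(a),

$$\min_{j\in S}|g_j|/n\ge\theta(1-\gamma a-\eta)\ge a+2\eta>\max_{l\notin S}|g_l|/n.$$

Proposition 2.1 applies. Since $R_s\ge R_0$, the single set $K_1=\mathcal Z$ is a certificate.

*Part (ii).* Put $\Phi(0)=\infty$. On the compact set $\{\theta\in[0,1]:\Phi(\theta)\ge\kappa+\varepsilon\}$ we have $a>\theta(1-\gamma a)_+$. We can therefore fix $\eta\in(0,1)$ and $c_0>0$ such that, on this set,

$$G:=a-\eta>0,\qquad J:=(1-\gamma a)_++\eta\le2,\qquad G^2-\theta^2J^2\ge2c_0. \tag{A.3}$$

Take $c$ from Lemma A.2, decreased if necessary so that $c<\alpha$, and let $m=\lfloor p^c\rfloor$. We work on the intersection of three events, each of which holds w.h.p. and does not depend on $\rho$:

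- the conclusions of Lemma A.2;
- the bound of Corollary 3.1, which gives $\chi=o(1)$ for all $s\le p^{1-\alpha-\delta}$;
- $\|X\Delta\|^2\le2n\|\Delta\|^2$ for all $2m$-sparse $\Delta$.

The third follows from the singular value bound and a union bound, since $m\log p=o(n)$. For $s=0$ we take $\chi=0$, and (3.2) then holds by (2.2).

Fix $\rho$. Choose distinct $l_1,\dots,l_m\notin S$ as in Lemma A.2(b), and distinct $j_1,\dots,j_m\in S$ as in Lemma A.2(c). Let $t\in(0,1/4)$ be a small constant, specified below. Form a random support $T$ from $S$ by replacing $j_i$ with $l_i$, independently for each $i$, with probability $t$.

*Averaging within a leaf.* Consider a certificate of size $L$. One of its sets, say $K$, has $\mathbb P(1_T\in K)\ge1/L$. By convexity, $z=\mathbb E(1_T\mid1_T\in K)$ belongs to $K$. It has $z_{l_i}=t_i$ and $z_{j_i}=1-t_i$ for some $t_i\in[0,1]$, and it agrees with $1_S$ elsewhere.

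The conditional law of the $m$ swaps has relative entropy at most $\log L$ with respect to their product law. Relative entropy with respect to a product law is at least the sum of the marginal relative entropies. Pinsker's inequality then gives

$$2\sum_{i=1}^m(t_i-t)^2\le\log L .$$

Call $i$ *good* if $|t_i-t|\le t/2$, and *bad* otherwise. The number of bad indices satisfies

$$m_{\rm bad}\le2t^{-2}\log L. \tag{A.4}$$

*The relaxed value at $z$.* Let $b=\hat b+\Delta$, with $\Delta$ supported on the $2m$ chosen coordinates. The normal equations give

$$\|y-Xb\|^2+\rho\|b\|^2=F(S)-2\sum_{l\notin S}g_l\Delta_l+\|X\Delta\|^2+\rho\|\Delta\|^2.$$

By (3.2), $R_s(z)-F(S)\le\sum_i\phi_i$. Here, writing $j=j_i$ and $l=l_i$,

$$\phi_i=-2g_l\Delta_l+(2n+\rho)(\Delta_l^2+\Delta_j^2)+\rho'\Big\{b_l^2\,\frac{1-t_i}{t_i}+b_j^2\,\frac{t_i}{1-t_i}\Big\},$$

and a term in braces is zero whenever its coordinate of $b$ is zero.

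For a bad index, take $b_j=b_l=0$. Since $(n+\rho)\omega=n$, equation (A.2) and Lemma A.2(a) give

$$\phi_i=(2n+\rho)\hat b_j^2\le2n\omega(\beta_j+d_j)^2\le C_1n\omega. \tag{A.5}$$

For a good index, take $\Delta_j=0$ and $\Delta_l=t_ig_l/(2nt_i+\rho')$. Put $\theta'=(1+11\chi)\theta$. Using $|g_l|\ge nG$ and $|\hat b_j|\le\omega J$, we obtain

$$\phi_i\le-\frac{t_ig_l^2}{2nt_i+\rho'}+\frac{\rho'\hat b_j^2t_i}{1-t_i}\le\frac{n\omega t_i}{2t_i+\theta'}\Big\{-G^2+\frac{\theta'(2t_i+\theta')J^2}{1-t_i}\Big\}.$$

The expression in braces equals $-G^2+\theta^2J^2+O(t+\chi)$, uniformly in $\theta$. By (A.3), we can fix $t$ so that for large $p$ it is at most $-c_0$, and also $2t_i+\theta'\le2$. Hence

$$\phi_i\le-c_0t\,n\omega/4. \tag{A.6}$$

*Conclusion.* Since $z\in K$, condition (4.1) requires $\sum_i\phi_i\ge0$. By (A.5) and (A.6),

$$C_1m_{\rm bad}\ge(c_0t/4)(m-m_{\rm bad}).$$

Thus $m_{\rm bad}$ is at least a fixed positive multiple of $m$, and by (A.4) so is $\log L$. Replacing $c$ by $c/2$ proves (ii).

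The vector $b$ constructed here has $|b_j|\le Cz_j$ for all $j$. This justifies the remark on linear bounds in Section 5.

For Corollary 4.1, note that

$$\Phi'(\theta)=2(1+\gamma\theta)\{\gamma-1/(\nu\theta^3)\}.$$

The minimum on $(0,1]$ is therefore attained at $\min\{1,(\gamma\nu)^{-1/3}\}$ and equals $\Phi^*$. If $\kappa>\Phi^*$, continuity gives $\theta\in(0,1)$ with $\Phi(\theta)<\kappa$, and part (i) applies to $\rho=n\theta/(1-\theta)$. If $\kappa<\Phi^*$, part (ii) applies to every $\rho$ with $\varepsilon=\Phi^*-\kappa$. ∎

### A.4 Proofs of Proposition 4.1 and Proposition 4.2

Apply Lemma A.1 with $v=\operatorname{sgn}(\beta_S)$, $\theta=1/(1+\gamma)$ and $\omega=1$. Let $b_S=\beta_S-\theta v+d$ and $b_{S^c}=0$. Then

$$y-Xb=r^\circ-Ad,\qquad A^\top(y-Xb)/n=\theta v .$$

Since $\|v\|\le\|\beta\|$, the conditional variance of each $\xi_j$ is at most $(a^2+o_P(1))/(2\log p)$. Hence

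$$\|d\|_\infty\le\gamma a+o_P(1),\qquad \|X_{S^c}^\top(y-Xb)\|_\infty/n\le a+o_P(1).$$

The condition $\kappa>\Phi_{\rm L}$ says that $a<\theta$, which also gives $\gamma a<1-\theta$. So w.h.p. $\operatorname{sgn}(b_S)=v$, and the lasso optimality conditions hold with strict inequality off $S$. As $A$ has full column rank, $b$ is the unique solution. This proves Proposition 4.1.

For Proposition 4.2, by continuity it suffices to show that $S$ is the unique solution at $\rho=0$. Let $|T|=k$ and $|S\setminus T|=\ell\ge1$. Let $P_T$ be the projection onto the span of $X_T$, and put $q_T=(I-P_T)X_{S\setminus T}\beta_{S\setminus T}$. At $\rho=0$,

$$F(T)-F(S)\ge\|q_T\|^2+2q_T^\top w-\|(P_T-P_{S\cap T})w\|^2 .$$

There are at most $p^{2\ell}$ such sets for each $\ell$. Write $\sigma_\ell=\sigma\sqrt{\ell\log p}$. Gaussian and chi-square tail bounds show that w.h.p., for all $T$,

$$|q_T^\top w|\le\sqrt6\,\sigma_\ell\|q_T\|,\qquad \|(P_T-P_{S\cap T})w\|^2\le16\sigma_\ell^2.$$

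So $F(T)>F(S)$ whenever $\|q_T\|\ge8\sigma_\ell$.

The ratio $\|q_T\|^2/\|\beta_{S\setminus T}\|^2$ is chi-square with $n-k$ degrees of freedom. Put $x=e^{-1-2/\kappa}$. The probability that this ratio is below $x(n-k)$ for some $T$ is at most

$$p^k(ex)^{(n-k)/2}=\exp\{k\log p-(n-k)/\kappa\}\to0.$$

Otherwise $\|q_T\|^2/\sigma_\ell^2\ge x(n-k)/(\sigma^2\log p)$ for all $T$. The right side tends to $2\kappa\nu x>64$. ∎

## References

[1] Atamtürk, A., and Gómez, A. Rank-one convexification for sparse regression. arXiv:1901.10334 (2019).

[2] Bertsimas, D., King, A., and Mazumder, R. Best subset selection via a modern optimization lens. *Ann. Statist.* 44 (2016).

[3] Bertsimas, D., and Van Parys, B. Sparse high-dimensional regression: exact scalable algorithms and phase transitions. *Ann. Statist.* 48 (2020).

[4] Davidson, K. R., and Szarek, S. J. Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. 1 (2001).

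[5] Dey, S. S., Dubey, Y., and Molinaro, M. Lower bounds on the size of general branch-and-bound trees. *Math. Program.* 198 (2023).

[6] Dong, H. On the exact recovery of sparse signals via conic relaxations. arXiv:1603.04572 (2016).

[7] Dong, H., Chen, K., and Linderoth, J. Regularization vs. relaxation: a conic optimization perspective of statistical variable selection. arXiv:1510.06083 (2015).

[8] Frangioni, A., Gentile, C., and Hungerford, J. Decompositions of semidefinite matrices and the perspective reformulation of nonseparable quadratic programs. *Math. Oper. Res.* 45 (2020).

[9] Gamarnik, D., and Zadik, I. Sparse high-dimensional linear regression. Estimating squared error and a phase transition. *Ann. Statist.* 50 (2022).

[10] Han, S., Gómez, A., and Atamtürk, A. 2×2-convexifications for convex quadratic optimization with indicator variables. *Math. Program.* 202 (2023).

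[11] Hazimeh, H., Mazumder, R., and Saab, A. Sparse regression at scale: branch-and-bound rooted in first-order optimization. *Math. Program.* 196 (2022).

[12] Pilanci, M., Wainwright, M. J., and El Ghaoui, L. Sparse learning via Boolean relaxations. *Math. Program.* 151 (2015).

[13] She, Y. Thresholding-based iterative selection procedures for model selection and shrinkage. *Electron. J. Stat.* 3 (2009).

[14] Srinivasan, A. Distributions on level-sets with applications to approximation algorithms. In *Proc. 42nd IEEE FOCS* (2001).

[15] Tibshirani, R. Regression shrinkage and selection via the lasso. *J. Roy. Statist. Soc. B* 58 (1996).

[16] Wainwright, M. J. Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* 55 (2009).
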